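\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theoremA}{Theorem A}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\F}{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}

\title{Sharp estimates for totient-free residue classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

An integer is a \emph{totient} if it lies in the range of Euler's function $\phi$, and a residue class is \emph{totient-free} if none of its members is a totient. Every odd number greater than 1 lies in a totient-free class, while by a theorem of Dence and Pomerance \cite{DP} no multiple of 4 does. To measure what happens for the remaining integers, let $\e(m)$ be the proportion of the $m$ classes $a\pmod{4m}$ with $a\equiv2\pmod4$ that contain a totient. Let $U(X)$ be the number of positive integers up to $X$ that lie in some totient-free class. Ford, Konyagin and Pomerance \cite[Theorem 2 and its Corollary]{FKP} proved

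\begin{theoremA}
We have $\inf_m\e(m)=0$, and consequently $U(X)=\frac34X+o(X)$.
\end{theoremA}

They give no rate in either assertion, and we know of none in the later literature. Here we find the true rate in both. We prove that
\[
\min_{m\le M}\e(m)\sim\frac{4e^{-\gamma}}{\log\log M}
\qquad\text{and}\qquad
\frac34X-U(X)\asymp\frac X{\log X},
\]
where $\gamma$ is Euler's constant. In the first formula we obtain the second term as well (Theorem 1). The second comes from a criterion with a power-saving exceptional set: a number $a\equiv2\pmod4$ lies in a totient-free class, with rare exceptions, as soon as $a-1$ and $a+1$ each have a prime factor below a fixed power of $a$ (Theorem 2). We do not obtain an asymptotic formula for $\frac34X-U(X)$.

As in \cite{FKP}, we fix an exponent $k$, sieve $a$ by the values of $x^k-x^{k-1}$ modulo many primes, and sum over $k$. Two further ingredients make this sharp. One is that $x^k-x^{k-1}$ omits a positive proportion of the residues modulo $p$ unless $k\equiv0,1\pmod{p-1}$, as was predicted in \cite[Remark 2]{FKP}. The other is to sort the exponents by the first modulus at which they differ from 0 or 1, and to choose the sieving primes accordingly.

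We also answer the Question in \cite[\S2]{FKP}, in the negative. For example, 90 is not a totient, yet every residue class containing 90 contains infinitely many totients.

\section{Preliminary results}

Let $m$ be odd. We call an integer $k$ an \emph{exponent for $a$ modulo $m$} if
\begin{equation}\label{cong}
x^k-x^{k-1}\equiv a\pmod m
\end{equation}
for some $x$ coprime to $m$. This depends only on $k$ modulo $\phi(m)$, so nothing is changed by allowing $k\le0$. The link with totients is the following criterion, which is \cite[Lemma 3]{FKP}.

\begin{lemma}\label{criterion}
Let $m$ be odd, $s\ge2$ and $a\equiv2\pmod4$. If $a$ has an exponent modulo $m$, the class $a\pmod{2^sm}$ contains infinitely many totients. If it has none, every totient in this class equals $p-1$ for some prime $p\mid m$.
\end{lemma}

The exponents 0 and 1 play a special role. For an integer $k$, let $e(k)\in\{0,1\}$ be its residue modulo 2. The \emph{level} of $k$ is the least positive integer $D$ with $k\not\equiv e(k)\pmod D$. It is always at least 3, and it is infinite for $k=0,1$. Write $\Lambda_z$ for the least common multiple of the positive integers up to $z$. Thus $k$ has level greater than $z$ exactly when $k\equiv e(k)\pmod{\Lambda_z}$.

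\begin{lemma}\label{trivial}
Let $m$ be odd.
\begin{enumerate}
\item[(i)] If $a+1$ or $a-1$ is coprime to $m$, then $a$ has an exponent modulo $m$.
\item[(ii)] If $a$ has an exponent modulo $m$ of level greater than $z$, then one of $a+1$, $a-1$ is coprime to all the primes $q\mid m$ with $(q-1)\mid\Lambda_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=1$ the congruence \eqref{cong} reads $x\equiv a+1$, and for $k=0$ it reads $x^{-1}\equiv1-a$. This gives (i). If $k$ is an exponent as in (ii), then $e(k)$ is an exponent for $a$ modulo each of the primes $q$ in question, and the same two formulas give (ii).
\end{proof}

\section{Two negative results}

\begin{theorem}\label{T1}
Let $M$ be large, $L=\log\log M$ and $C_2=\prod_{p>2}(1-(p-1)^{-2})$. Then
\[
\min_{m\le M}\e(m)=\frac{4e^{-\gamma}}L-\frac{4C_2e^{-2\gamma}}{L^2}
+O\Bigl(\frac{\log^2L}{L^3}\Bigr).
\]
\end{theorem}

\begin{theorem}\label{T2}
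Let $X$ be large and $\delta=10^{-5}$. Consider the positive integers $a\le X$, $a\equiv2\pmod4$, for which each of $a-1$ and $a+1$ has a prime factor $\le X^\delta$. All but at most $X^{0.999}$ of them lie in totient-free residue classes.
\end{theorem}

\begin{corollary}
We have
\[
\Bigl(\frac12+o(1)\Bigr)\frac X{\log X}\le\frac34X-U(X)\ll\frac X{\log X}.
\]
\end{corollary}

In view of Lemmas \ref{criterion} and \ref{trivial}, the main task is to show that very few $a$ have an exponent of small level. We start with one prime and one exponent.

\begin{lemma}\label{values}
Let $p$ be a prime and $k\not\equiv0,1\pmod{p-1}$. Then at least $p/18$ elements of $\F_p$ are not of the form $x^k-x^{k-1}$ with $x\in\F_p^*$.
\end{lemma}

\begin{remark}
Lemma 4 of \cite{FKP} gives $\sqrt{p/2}$ omitted values. We convert the problem into one about $p-1$ lines which nearly cover the plane $\F_p^2$. That such lines must be largely concurrent or parallel is, in dual form, the content of a stability theorem of Sz\H onyi and Weiner \cite{SW}. We give a direct proof of what is needed. It uses the R\'edei polynomial, as is usual for blocking sets, together with the classical method of bounding the number of invariant lines of a polynomial vector field (see \cite{AGL} for that problem).
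\end{remark}

\begin{proof}[Proof of Lemma \ref{values}]
The hypothesis forces $p\ge5$. Let $V$ be the set of values, put $h=p-|V|$, and suppose that $h<p/18$. In $\F_p[Y,T]$ define
\[
\lambda_x=T+x^{k-1}Y-x^k\quad(x\in\F_p^*),\qquad R=\prod_{x\in\F_p^*}\lambda_x.
\]
No two of the $\lambda_x$ are proportional, since $x=x^k/x^{k-1}$. For $y\ne0$ we have
\[
x^k-x^{k-1}y=y^k\bigl((x/y)^k-(x/y)^{k-1}\bigr),
\]
so $R(y,t)=0$ if and only if $t\in y^kV$. Hence $YR$ is non-zero at exactly $(p-1)h$ points of $\F_p^2$.

Let $d=\lfloor p/3\rfloor$, so that $3d\le p-1$. The number of monomials of degree at most $d$ is $(d+1)(d+2)/2>p^2/18>(p-1)h$. So some non-zero polynomial $G$ of degree at most $d$ vanishes at all these points. Then $YRG$ has degree at most $p+d$ and vanishes on all of $\F_p^2$. Division by $T^p-T$ and $Y^p-Y$ leaves no remainder and gives quotients of degree at most $d$, not both zero. Taking out their greatest common divisor $C$, of degree $c$ say, we get
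\begin{equation}\label{redei}
YRG=C\bigl((T^p-T)A+(Y^p-Y)B\bigr),
\end{equation}
where $A$ and $B$ are coprime and of degree at most $d-c$.

Let $\Omega$ be the set of $x\in\F_p^*$ with $\lambda_x\nmid C$. Then
\begin{equation}\label{omega}
|\Omega|\ge p-1-c>(p-1)/2.
\end{equation}
Take $x\in\Omega$ and write $s=x^{k-1}$. Modulo $\lambda_x$ we have $T^p-T\equiv-s(Y^p-Y)$. As $\lambda_x$ divides neither $C$ nor $Y^p-Y$, it follows from \eqref{redei} that
\begin{equation}\label{invariant}
B-sA\equiv0\pmod{\lambda_x}.
\end{equation}
The derivation $\partial_Y-s\partial_T$ annihilates $\lambda_x$, so it may be applied to \eqref{invariant}. With subscripts denoting partial derivatives, this gives
\[
B_Y-s(A_Y+B_T)+s^2A_T\equiv0\pmod{\lambda_x}.
\]
Multiplying by $A^2$ and using \eqref{invariant} again, we see that $\lambda_x$ divides
\[
W=A^2B_Y-AB(A_Y+B_T)+B^2A_T.
\]
This holds for all $x\in\Omega$. If $W\ne0$ then $\deg W\le3(d-c)-1<p-1-c$, contrary to \eqref{omega}. So $W=0$.

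We claim that
\begin{equation}\label{linear}
A=\alpha Y+\beta,\qquad B=-\alpha T+\kappa
\end{equation}
for some $\alpha,\beta,\kappa\in\F_p$, not all zero. If $AB=0$, coprimality makes both $A$ and $B$ constant. Otherwise $W=0$ gives $A\mid B^2A_T$, whence $A\mid A_T$ and $A_T=0$. In the same way $B_Y=0$, and then $A_Y+B_T=0$. Since all degrees are less than $p$, $A$ depends only on $Y$, $B$ depends only on $T$, and \eqref{linear} follows.

By \eqref{invariant} and \eqref{linear}, every $x\in\Omega$ satisfies
\[
\alpha x^k+\beta x^{k-1}=\kappa.
\]
In particular $\alpha$ and $\beta$ are not both zero. If one of them is zero, the number of solutions is at most $(k,p-1)$ or $(k-1,p-1)$. Both are at most $(p-1)/2$, contrary to \eqref{omega}. If $\alpha\beta\ne0$, the substitution $x=-\beta u/\alpha$ shows that $u^k-u^{k-1}$ takes a single value at $|\Omega|$ points of $\F_p^*$. Then $h\ge|\Omega|>(p-1)/2$, again a contradiction.
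\end{proof}

Next we need many primes $p\equiv1\pmod D$ for which $p-1$ is composed of small primes and one fixed number of moderate size.

\begin{lemma}\label{primes}
Let $v$ be sufficiently large and let $D\le v^2$ be a positive integer. There are a positive integer $N\le v^{200}$ and at least $v^3$ odd primes $p\le v^{100}$ such that
\[
D\mid(p-1)\quad\text{and}\quad(p-1)\mid\lcm(N,\Lambda_v).
\]
\end{lemma}

\begin{proof}
We use Linnik's theorem in the form given by Maynard \cite[Theorem 2]{Ma}: for all sufficiently large integers $n$ and all $y\ge n^8$,
\begin{equation}\label{linnik}
\pi(y;n,1)\gg\frac{\log n}{n^{1/2}}\cdot\frac y{\phi(n)\log y}.
\end{equation}
Let $d$ run over the products of ten distinct primes in $(v/2,v]$. There are $\gg(v/\log v)^{10}$ such $d$, and $(v/2)^{10}\le Dd\le v^{12}$. Put $H=v^{84}$ and apply \eqref{linnik} with $n=Dd$, $y=nH$. For each $d$ we find $\gg Hv^{-6}$ positive integers $t\le H$ with $Dtd+1$ prime.

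Hence there is one $t\le H$ such that $Dtd+1$ is prime for $\gg v^4/\log^{10}v$ values of $d$, and so for at least $v^3$ values. These primes are odd and at most $v^{96}+1$. Take $N=(Dt)^2\le v^{172}$. As $d$ is squarefree, $Dtd$ divides $\lcm(N,d)$, and $d$ divides $\Lambda_v$.
\end{proof}

\begin{remark}
The selection of a popular multiplier $t$ is due to Prachar \cite{Pr}. It is also a key step in the construction of Carmichael numbers in \cite{AGP}.
\end{remark}

\begin{lemma}\label{levels}
Let $w$ be sufficiently large, let $D\ge3$, and put $v=\max(w,\sqrt D)$. There are a set $\cP_D$ of at least $v^3$ odd primes $\le v^{100}$ and a set $\cK_D$ of at most $4^w+2D^{100}$ integers with the following properties.
\begin{enumerate}
\item[(i)] If $k\in\cK_D$ and $p\in\cP_D$, then $k\not\equiv0,1\pmod{p-1}$.
\item[(ii)] For every $k$ of level $D$ there is $k'\in\cK_D$ such that $k\equiv k'\pmod{p-1}$ for all $p\in\cP_D$.
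\end{enumerate}
\end{lemma}

\begin{proof}
Take $N$ and the primes $\cP_D$ from Lemma \ref{primes}, and set $n=\lcm(N,\Lambda_v)$. Form $\cK_D$ by choosing one integer of level $D$ from each class modulo $n$ that contains such an integer. Then (ii) holds. If $k\equiv0$ or $1\pmod{p-1}$ with $p\in\cP_D$, then $k\equiv e(k)\pmod{p-1}$ because $p-1$ is even. So $k\equiv e(k)\pmod D$, and $k$ does not have level $D$. This proves (i).

If $v=w$, then $|\cK_D|\le n\le w^{200}\Lambda_w\le4^w$ by the prime number theorem. If $v=\sqrt D$, then $v<D$, so every integer of level $D$ is $\equiv0$ or $1\pmod{\Lambda_v}$. In this case $|\cK_D|\le2n/\Lambda_v\le2N\le2D^{100}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
For a finite set $\cQ$ of odd primes, put
\[
F(\cQ)=2\prod_{q\in\cQ}\Bigl(1-\frac1q\Bigr)-\prod_{q\in\cQ}\Bigl(1-\frac2q\Bigr).
\]
This is the density of the integers $a$ for which at least one of $a+1$, $a-1$ has no prime factor in $\cQ$. For an odd prime $r\notin\cQ$,
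\begin{equation}\label{adjoin}
F(\cQ)-F(\cQ\cup\{r\})=\frac2r\biggl(\prod_{q\in\cQ}\Bigl(1-\frac1q\Bigr)-\prod_{q\in\cQ}\Bigl(1-\frac2q\Bigr)\biggr)\ge0.
\end{equation}
So $F$ does not increase when a prime is adjoined, nor when a prime is exchanged for a smaller odd prime outside the set.

Let $\cQ_y$ be the set of odd primes up to $y$, and let $y_\pm=(1\pm1/L)\log M$. Then $\log y_\pm=L+O(1/L)$. Mertens' formula, with the error term supplied by the prime number theorem, gives
\begin{equation}\label{mertens}
F(\cQ_{y_\pm})=\frac{4e^{-\gamma}}L-\frac{4C_2e^{-2\gamma}}{L^2}+O(L^{-3}).
\end{equation}
We shall also use $\sum_{q\in\cQ_y}\log q=y+O(y/\log^2y)$.

For the lower bound, let $m\le M$ and let $\cQ$ be the set of odd primes dividing $m$. Lemma \ref{criterion} and Lemma \ref{trivial}(i), applied to the odd part of $m$, give $\e(m)\ge F(\cQ)$. The product of the primes in $\cQ_{y_+}$ exceeds $M$, so $|\cQ|\le|\cQ_{y_+}|$. Hence $F(\cQ)\ge F(\cQ_{y_+})$, and \eqref{mertens} applies.

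For the upper bound, put
\[
y=y_-,\qquad z=y/L^4,\qquad w=\log z,\qquad J=\lceil2000\log z\rceil.
\]
For $3\le D\le z$ take $\cP_D$ and $\cK_D$ from Lemma \ref{levels}. Then $|\cK_D|\le3z^{100}$, the primes of $\cP_D$ are at most $z^{50}$, and $|\cP_D|\ge w^3\ge J$. Select $J$ primes from each $\cP_D$. Now let $\cQ$ be the set of $q\in\cQ_y$ with $(q-1)\mid\Lambda_z$, and note that $\cQ\supseteq\cQ_z$. Let $m$ be the least common multiple of the selected primes and the primes in $\cQ$. It is odd, and
\[
\log m\le y+O(y/L^2)+50zJ\log z=y+O(y/L^2)\le\log M.
\]

Fix $D$ and $k\in\cK_D$. By Lemma \ref{values} and the Chinese remainder theorem, $k$ is an exponent modulo all $J$ primes selected from $\cP_D$ for a proportion at most $(17/18)^J\le z^{-111}$ of the residues $a\pmod m$. By Lemma \ref{levels}(ii), the proportion of $a$ having an exponent modulo $m$ of level at most $z$ is therefore at most
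\[
z\cdot3z^{100}\cdot z^{-111}<1/z.
\]
By Lemma \ref{trivial}(ii), the proportion having an exponent of level greater than $z$ is at most $F(\cQ)$. Among the classes $a\pmod{4m}$, $a\equiv 2\pmod 4$, with no exponent, at most $\log m$ contain a totient, by Lemma \ref{criterion}. Also $(\log m)/m<1/z$, since every prime in $\cQ_z$ divides $m$. Thus
\begin{equation}\label{upper}
\e(m)\le F(\cQ)+2/z.
\end{equation}

It remains to compare $\cQ$ with $\cQ_y$. As $\cQ\supseteq\cQ_z$, repeated use of \eqref{adjoin} gives
\begin{equation}\label{compare}
F(\cQ)-F(\cQ_y)\ll\frac1L\sum_{q\in\cQ_y\setminus\cQ}\frac1q.
\end{equation}
Each $q$ in this sum has the form $u\ell+1$, where $\ell$ is a prime power in $(z,y]$ and $u<L^4$. The terms in which $\ell$ is not prime contribute $O(z^{-1/2}\log L)$ to the sum. By the upper bound sieve (see \cite[Chapter 2]{HR}), the number of primes $\ell\le t$ with $u\ell+1$ prime is $\ll(u/\phi(u))\,t/\log^2t$, uniformly for $u\ge1$, $t\ge2$. Since $(z,y]$ is covered by $O(\log L)$ dyadic intervals, the other terms contribute
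\[
\ll\frac{\log L}{L^2}\sum_{u<L^4}\frac1{\phi(u)}\ll\frac{\log^2L}{L^2}.
\]
The upper bound now follows from \eqref{mertens}, \eqref{upper} and \eqref{compare}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The Chinese remainder theorem is now replaced by the large sieve \cite{Mo}. If a set of integers in $[1,X]$ avoids $h_p<p$ classes modulo $p$ for each $p$ in a set $\cP$ of primes, then it has at most $2X/S$ elements, where
\[
S=\sum_n\prod_{p\mid n}\frac{h_p}{p-h_p}
\]
and $n$ runs over the squarefree numbers up to $\sqrt X$ composed of primes in $\cP$.

Put $z=X^\delta$ and $w=\sqrt{\log X}$, and let $m$ be the product of the odd primes up to $z^{50}$. For $3\le D\le z$ take $v$, $\cP_D$ and $\cK_D$ from Lemma \ref{levels}. Then $w\le v\le\sqrt z$, every prime of $\cP_D$ divides $m$, and $|\cK_D|\le3z^{100}$.

Fix $D$ and $k\in\cK_D$, and consider the $a\le X$ for which $k$ is an exponent modulo every $p\in\cP_D$. By Lemma \ref{values} we may apply the large sieve with $h_p/(p-h_p)\ge1/17$. Let $r=\lfloor\log X/(200\log v)\rfloor$. The bounds on $v$ give
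\[
\frac{\log X}{400\log v}\le r\le\frac{v^2}{17}.
\]
Any product of $r$ primes of $\cP_D$ is at most $v^{100r}\le\sqrt X$, so
\[
S\ge17^{-r}\binom{|\cP_D|}r\ge\Bigl(\frac{v^3}{17r}\Bigr)^r\ge v^r\ge X^{1/400}.
\]
We sum over $k$ and $D$ and use Lemma \ref{levels}(ii). The number of $a\le X$ having an exponent modulo $m$ of level at most $z$ does not exceed
\[
z\cdot3z^{100}\cdot2X^{1-1/400}=6X^{0.99851}.
\]
Discard these $a$, and also all $a\le z$. For large $X$ we have discarded at most $X^{0.999}$ numbers.

Let $a$ be as in the theorem and not discarded. Each of the odd numbers $a\pm1$ has a prime factor $q\le z$, and any such $q$ satisfies $q\mid m$ and $(q-1)\mid\Lambda_z$. By Lemma \ref{trivial}(ii), $a$ has no exponent modulo $m$ of level greater than $z$. Hence it has no exponent modulo $m$ at all. Choose $s$ with $2^s>X$. By Lemma \ref{criterion}, a totient in the class $a\pmod{2^sm}$ must be $p-1$ for a prime $p\mid m$. Both $a$ and $p-1$ lie in $(0,2^sm)$, so they would be equal. But $a+1$ exceeds $z$ and has a prime factor at most $z$, so it is composite. Thus the class is totient-free.
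\end{proof}

\begin{proof}[Proof of the Corollary]
Let $E(X)$ count the positive $a\le X$, $a\equiv2\pmod4$, that lie in no totient-free class. By the facts recalled before Theorem A, $\frac34X-U(X)=E(X)+O(1)$. The totients $p-1$ with $p\equiv3\pmod4$ give the lower bound. By the sieve, $O(X/\log X)$ integers up to $X+1$ have no prime factor $\le X^\delta$, so Theorem \ref{T2} gives the upper bound.
\end{proof}

\section{A positive result}

Let $a\equiv2\pmod4$ be a non-totient, or a totient whose only preimages are a prime and its double. The Question in \cite[\S2]{FKP} asks whether some residue class containing $a$ is free of totients other than $a$. We show that this can fail, and that the exceptional set in Theorem \ref{T2} cannot be dispensed with. The argument is that of \cite[Lemma 2 and Theorem 1]{FKP}, with the observation that the base need not be prime and the exponent need not be positive.

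\begin{theorem}\label{T3}
Suppose that $a=b^j(b\pm1)$ with positive integers $b$ and $j$, and that $a\equiv2\pmod4$. Then every residue class containing $a$ contains infinitely many totients.
\end{theorem}

\begin{corollary}
The Question of \cite{FKP} has a negative answer for every $a=b(b-1)$ with $b\equiv2\pmod4$, $b>2$. The number of exceptions in Theorem \ref{T2} is $\gg\sqrt X$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{T3}]
By Lemma \ref{criterion} it is enough to find an exponent for $a$ modulo each odd $m$. Write $a=\sigma c^j(c-1)$ with $c=\pm b$ and $\sigma=\pm1$, and let
\[
g(Y)=\sigma Y^j(Y-1)-a.
\]
Modulo a power of a prime $p\nmid c$, the polynomial $g$ has the invertible root $c$. If $p\mid c$, then $g(1)=-a\equiv0\pmod p$ and $g'(1)=\sigma$, so by Hensel's lemma $g$ has a root $\equiv1\pmod p$ modulo every power of $p$. Hence $g$ has a root $y$ modulo $m$ with $(y,m)=1$. If $\sigma=1$, then \eqref{cong} holds with $x=y$, $k=j+1$. If $\sigma=-1$, it holds with $x\equiv y^{-1}$, $k=-j$.
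\end{proof}

\begin{proof}[Proof of the Corollary]
Since $a\equiv2\pmod4$ and $a>2$, any preimage of $a$ under $\phi$ is $p^{i+1}$ or $2p^{i+1}$, where $p$ is an odd prime and $a=p^i(p-1)$. If $i\ge1$, the odd number $p^i$ divides $b$ or $b-1$, so $p^i\le b-1$ and $a\le(b-1)(b-2)$, which is false. So $a$ is a non-totient when $a+1$ is composite, and has just the preimages $a+1$ and $2(a+1)$ when $a+1$ is prime. In both cases Theorem \ref{T3} applies. The first examples of the two kinds in this family are $90$ and $30$.

If $b\equiv38\pmod{60}$, then $3\mid(a+1)$ and $5\mid(a-1)$. This gives $\gg\sqrt X$ exceptions in Theorem \ref{T2}.
\end{proof}

We close with an amended form of the problem.

\begin{question}
Let $a\equiv2\pmod4$ be sufficiently large, with $a+1$ composite and $a$ not of the form $b^j(b\pm1)$ for positive integers $b$ and $j$. Must $a$ lie in a totient-free residue class?
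\end{question}

An affirmative answer would give $\frac34X-U(X)\sim X/(2\log X)$. Our method does not reach this. When $a-1$ is prime, for instance, one may have to exclude exponents whose level is comparable to $a$, and these are beyond the range of the large sieve.

\end{document}
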